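\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{introCor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathscr S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\kos}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\APerf}{APerf}
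\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Arc-descent for perfect loops of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the perfect loop functor $L\fX$ satisfies arc-descent if $\fX$ is any scheme, or any quasi-separated algebraic stack with affine stabilizers, over a non-archimedean local field. This strengthens results of Ivanov on quasi-projective and on separated schemes.

Then we show that neither hypothesis on the stack can be dropped. Even Zariski descent fails for the classifying stack of a Tate curve, and for a smooth one-dimensional algebraic space which is not quasi-separated.
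\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article studies how far arc-descent for the perfect loop functor extends beyond quasi-projective schemes. We first prove it for a large class of algebraic stacks. Then we show by examples that both conditions defining this class are needed.

\subsection*{Loop stacks and the arc-topology}
Let $k$ be a complete discretely valued field with uniformizer $\varpi$ and perfect residue field $\kappa$ of characteristic $p$. For a perfect $\kappa$-algebra $R$, let $\bW(R)$ be the ring of ramified Witt vectors (which is $R[\![\varpi]\!]$ in equal characteristic). The perfect loop functor of an algebraic stack $\fX$ over $k$ is
\[ L\fX \colon R \longmapsto \fX(\bW(R)[1/\varpi]). \]
Strengthening a result of Drinfeld \cite{Dr} on the fpqc-topology, Ivanov \cite[Thm.~A]{Iv1} proved that $LX$ is an arc-sheaf for quasi-projective $X$. He recently extended this to separated schemes \cite[Prop.~3.4]{Iv2}, which is the strongest earlier result known to us.

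\begin{thma}[Theorem \ref{thm:main}]
Let $\fX$ be a scheme over $k$, or a quasi-separated algebraic stack over $k$ with affine stabilizers. Then $L\fX$ is a stack for the arc-topology.
\end{thma}

In particular, Theorem A covers all quasi-separated algebraic spaces and Deligne--Mumford stacks. We do not assume that $\fX$ is of finite type, that its diagonal is separated, or that it carries any non-trivial vector bundle or perfect complex. Here is a sample consequence.

\begin{introCor}[Corollary \ref{cor:torsors}]
Let $H$ be a flat group algebraic space of finite presentation over $\bW(R)[1/\varpi]$ with affine fibers. Then $H$-torsors on $\bW(S)[1/\varpi]$ form an arc-stack in the perfect $R$-algebra $S$.
\end{introCor}

\subsection*{Failure of descent}
One might hope that Theorem A holds for all algebraic stacks. It does not.

\begin{thmb}[Propositions \ref{prop:tate} and \ref{prop:nonqs}]
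Suppose $\kappa$ is finite. Then $L\fX$ fails Zariski descent
\begin{itemize}
\item[(i)] for $\fX = BE$, where $E/k$ is the Tate elliptic curve with parameter $\varpi$;
\item[(ii)] for a certain smooth quasi-compact algebraic space $\fX/k$ of dimension one.
\end{itemize}
\end{thmb}

The first stack is quasi-separated and the second has trivial stabilizers, so neither hypothesis in Theorem A can be omitted. We do not claim that descent fails for \emph{every} stack with a non-affine stabilizer.

\subsection*{Method}
The proof in \cite{Iv2} combines Bhatt's reconstruction of a scheme from its perfect complexes \cite{Bh} with descent for perfect complexes \cite{ALB, Ma2}. One can expect that method to reach further among schemes and algebraic spaces, and the main content of Theorem A is the case of stacks. There the Tannaka duality theorems of \cite{BHL} and \cite{HR2} require, respectively, a quasi-affine diagonal or noetherian test rings. They also involve complexes which are only almost perfect, and for these we do not know arc-descent.

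Our proof uses neither perfectoid spaces nor arc-descent for complexes. In \S\ref{sec:desc} we treat the covers which are descendable in the sense of Mathew. The inputs are his descent theorem \cite{Ma2} and an induction over strata with formal gluing, modeled on Hall--Rydh \cite{HR2}. In \S\ref{sec:colim} we show that a descent datum which is effective over a filtered colimit of perfect rings is effective at a finite stage, although $L\fX$ does not commute with such colimits. This is a non-linear form of the successive approximation used for vector bundles in \cite[Lm.~17.1.8]{SW} and for torsors in \cite{He}. It rests on the existence of affine charts through a given point, which we derive in \S\ref{sec:charts} from the algebraization theorem of \cite{AHHLR}. Finally, we reduce to valuation rings of rank one in the manner of Bhatt--Mathew \cite{BM}.

\section{Notation and preliminaries}

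\subsection{Setup}\label{sec:setup}
Let $k,\varpi,\kappa$ be as above, let $\cO_k$ be the integers of $k$, and let $\Perf_\kappa$ be the category of perfect $\kappa$-algebras. For $R \in \Perf_\kappa$, the ring $\bW(R)$ is the $\varpi$-complete flat $\cO_k$-algebra lifting $R$. We put $\Lambda(R) = \bW(R)[1/\varpi]$.

A map $R \to R'$ is an \emph{arc-cover} if every map from $R$ to a valuation ring of rank $\leq 1$ extends to $R'$ after an extension of such valuation rings. We write $R^\bullet$ for the \v{C}ech nerve, so $R^0 = R'$, and $\Tot$ for the limit over the simplex category. Tensor products of perfect rings agree with the derived ones \cite[Lm.~3.16]{BS1}. For an arc-cover, the complex
\begin{equation}\label{eq:cech}
0 \to R \to R^0 \to R^1 \to R^2 \to \cdots
\end{equation}
is exact \cite[Prop.~8.10]{BS2}. It remains exact after applying $\bW$ or $\Lambda$. As $\Lambda$ preserves finite products, Theorem A asserts that $L\fX(R) \to \Tot L\fX(R^\bullet)$ is an equivalence for all arc-covers.

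\subsection{Stacks and animated rings}
Algebraic stacks are as in \cite{St}, and \emph{quasi-separated} means that the diagonal is quasi-compact and quasi-separated (qcqs). Let $\cS$ be the class of quasi-separated algebraic stacks of finite type over $k$ with affine stabilizers. A \emph{chart} of $\fX \in \cS$ is a smooth, not necessarily surjective, morphism $U \to \fX$ with $U$ affine.

We regard $\fX \in \cS$ as a derived stack and evaluate it on animated (simplicial commutative) $k$-algebras. We use the following standard facts \cite{Lu}. The resulting functor is an \'etale sheaf, is nilcomplete and infinitesimally cohesive, has a cotangent complex, and commutes with filtered colimits of uniformly truncated rings. Smooth morphisms have the lifting property for maps which are surjective on $\pi_0$ with nilpotent kernel. If $Y$ is a smooth derived algebraic space over $B$, then $\pi_0 Y(B) = Y(\pi_0 B)$.

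For $f \in \pi_0B$ we write $B\kos f$ for the derived quotient and $B^\wedge = \lim_n B\kos f^n$ for the derived completion. Tensor products of animated rings and of complexes are derived.

\subsection{Descendable covers}
A ring map $A \to A'$ with fiber $F$ is \emph{descendable} if $F^{\otimes n} \to A$ is zero in $D(A)$ for some $n$. Equivalently, $A$ lies in the thick subcategory generated by the $A'$-modules. Equivalently again, the tower $\fib(A \to \Tot_n A'^{\otimes \bullet+1})$ is pro-zero. See \cite[\S3]{Ma1} and \cite[\S11.2]{BS1}. We call a map $R \to R'$ in $\Perf_\kappa$ \emph{$\bW$-descendable} if $\bW(R) \to \bW(R')$ is descendable.

\begin{lm}\label{lm:Wdesc}
\begin{itemize}
\item[(i)] $\bW$-descendable maps are stable under base change.
\item[(ii)] An arc-cover $R \to R'$ is $\bW$-descendable if $R$ has finite global dimension.
\item[(iii)] For a prime $\fp$ of a valuation ring $V \in \Perf_\kappa$, the map $V \to V_\fp \times V/\fp$ is $\bW$-descendable.
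\end{itemize}
\end{lm}
\begin{proof}
Let $F$ be the fiber of $\bW(R) \to \bW(R')$.

(i) The fiber of $\bW(S) \to \bW(S \otimes_R R')$ has the same $\varpi$-completion as $F \otimes_{\bW(R)} \bW(S)$, and maps to $\bW(S)$ only depend on the completion of their source.

(ii) The reduction of $F^{\otimes n}$ modulo $\varpi$ is $\fib(R \to \Tot_{n-1}R^\bullet)$. By \eqref{eq:cech} this is $M[-n]$ for an $R$-module $M$. So the $\varpi$-complete complex $R\!\Hom(F^{\otimes n},\bW(R))$ has reduction $R\!\Hom_R(M,R)[n]$. If $n$ exceeds the global dimension, the reduction lives in negative cohomological degrees. Hence so does the complex, and its $H^0$ vanishes.

(iii) The sequence $0 \to \bW(V) \to \bW(V_\fp) \times \bW(V/\fp) \to \bW(V_\fp/\fp) \to 0$ is exact.
\end{proof}

A ring of finite weak global dimension whose ideals are countably generated has finite global dimension \cite{Je}. So (ii) applies to valuation rings of rank $\leq 1$ and to the perfection of $\kappa[a,b]$.

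Let $\APerf$ denote the $\infty$-category of almost perfect (pseudo-coherent) complexes. Mathew \cite{Ma2} proves his Theorem 1.7 in two versions, for completely faithfully flat maps and for descendable (``universal descent'') maps. The completed derived \v{C}ech nerve of $\bW(R) \to \bW(R')$ is $\bW(R^\bullet)$, so the second version gives the following.

\begin{thm}[Mathew]\label{thm:mathew}
If $R \to R'$ is $\bW$-descendable, then $\APerf(\Lambda(R)) \to \Tot \APerf(\Lambda(R^\bullet))$ is an equivalence.
\end{thm}

\section{Affine charts}\label{sec:charts}

\begin{prop}\label{prop:chart}
Let $\fX \in \cS$ and let $B$ be an animated $k$-algebra. Every point of $\fX(B)$ lifts to a chart.
\end{prop}

The strategy is to build a formally versal thickening of the point, as in Schlessinger's construction of a hull, and to algebraize it.

\begin{proof}
By smoothness of charts we may assume that $B$ is discrete, and then that it is of finite type. We construct thickenings $S_0 = \Spec B \subseteq S_1 \subseteq S_2 \subseteq \cdots$ over $\fX$, with $S_n = \Spec D_n$. Put
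\[ I_n = \ker(D_n \to B), \qquad N_n = \ker(D_{n+1} \to D_n), \qquad L_n = L_{S_n/\fX} \otimes_{D_n} B. \]
The complex $L_n$ is connective with finitely generated homology. Square-zero extensions of $S_n$ over $\fX$ by a $B$-module $M$ are classified by $\Ext^1_B(L_n,M)$, see \cite{Ol, Lu}. Each $N_n$ will be a finitely generated $B$-module, so that there is an exact sequence
\begin{equation}\label{eq:cot}
H_1(L_{n+1}) \to H_1(L_n) \to N_n \to H_0(L_{n+1}) \to H_0(L_n) \to 0.
\end{equation}

Represent $L_0$ by a complex $\cdots \to F_2 \to F_1 \to F_0$ of finite free modules. Define $S_1$ by the tautological class $L_0 \to N_0[1]$, where $N_0 = \coker(F_2 \to F_1)$. Then $H_1(L_0) \to N_0$ is injective, and $H_0(L_1) = H_0(\fib(L_0 \to N_0[1])) = F_0$ is free.

Let $n \geq 1$ and suppose that $H_0(L_n)$ is free. Then $\Ext^1(L_n,M) = \Hom(H_1(L_n),M)$, and we define $S_{n+1}$ by the identity of $N_n := H_1(L_n)$. By \eqref{eq:cot}, $H_0(L_{n+1}) = H_0(L_n)$ is again free.

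For all $n \geq 0$ the map $H_1(L_{n+1}) \to H_1(L_n)$ is zero by \eqref{eq:cot}. As $H_0(L_{n+1})$ is free, $\Ext^1(L_n,M) \to \Ext^1(L_{n+1},M)$ is zero for every $B$-module $M$. These groups contain the obstructions to extending morphisms over $\fX$, so we obtain:
\begin{itemize}
\item[$(*)$] Let $S_0 \subseteq T \subseteq T'$ be nilpotent thickenings over $\fX$, such that the ideal of $T$ in $T'$ is a $B$-module. Then any map $T \to S_n$ over $\fX$ and under $S_0$ extends to a map $T' \to S_{n+1}$ over $\fX$.
\end{itemize}

We claim that $N_n = I_{n+1}^{n+1}$ for all $n$. This is clear for $n=0$. In general the inclusion $\supseteq$ holds by induction, since $I_n^{n+1} = I_nN_{n-1} = 0$. For $n=1$, the map $H_1(L_1) = N_1 \to I_2/I_2^2 = H_1(L_{S_0/S_2})$ factors through the zero map $H_1(L_1) \to H_1(L_0)$, which proves the claim. For $n \geq 2$, put $T' = \Spec D_{n+1}/I_{n+1}^{n+1}$. The ideal of $S_{n-1}$ in $T'$ is the image of $I_{n+1}^n + N_n$, so it is a $B$-module. By $(*)$, the identity of $S_{n-1}$ extends to $T' \to S_n$. The composite $S_n \to T' \to S_n$ is the identity modulo $I_n^2$. It is therefore a closed immersion, and hence an automorphism of the noetherian scheme $S_n$. Thus $S_n \to T'$ has a retraction over $\fX$, and its extension class vanishes. This class is the surjection $N_n \to N_n/I_{n+1}^{n+1}$, so the claim follows.

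By the claim, $D = \lim D_n$ is noetherian and complete along $I = \ker(D \to B)$, with $D/I^{n+1} = D_n$. As $\fX$ has affine stabilizers and $D/I$ is excellent, $\fX(D) = \lim \fX(D_n)$ by \cite[Cor.~1.5]{HR2}. The resulting map $\Spec D \to \fX$ is formally versal at $S_0$ by $(*)$. In this situation Artin algebraization for pairs \cite[Thms.~1.1, 2.3]{AHHLR} provides an affine $k$-scheme $U$ of finite type, containing $S_0$ as a closed subscheme, and an extension $U \to \fX$ of $S_0 \to \fX$ which is smooth near $S_0$. We finish by shrinking $U$ to a principal open containing $S_0$.
\end{proof}

By noetherian approximation, the proposition also applies to an algebraic space $Y$ of finite presentation over any $k$-algebra. Every map from an affine scheme to $Y$ factors through an affine scheme smooth over $Y$.

\begin{rem}[D\'evissage]\label{rem:dev}
Let $B = \lim_\alpha B_\alpha$ be a limit of animated $k$-algebras, and consider $c_\fX \colon \fX(B) \to \lim_\alpha \fX(B_\alpha)$. This is an equivalence for affine $\fX$. Any two points of $\fX(B)$ lift to charts $U,U'$, and the space of isomorphisms between them is a fiber of $(U \times_\fX U')(B) \to (U \times U')(B)$. So $c_\fX$ is fully faithful if $c_{U \times_\fX U'}$ is an equivalence for all charts.

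Now $U \times_\fX U'$ is affine if $\fX$ has affine diagonal. It is quasi-affine, hence has affine diagonal, if $\fX$ is an algebraic space. In general it is an algebraic space. Thus, when proving that $c_\fX$ is an equivalence for all $\fX \in \cS$ and all limits of a given type, we may assume by induction that all these maps are fully faithful.
\end{rem}

\section{Approximation and formal gluing}

\subsection{Convergent series}\label{sec:conv}
Let $C$ be a ring which is henselian along a non-zero divisor $f$. We topologize $C[1/f]$ by the subgroups $f^nC$. This topologizes the $C[1/f]$-points of affine schemes of finite presentation.

For variables $\tau = (\tau_1,\dots,\tau_d)$, let $C\{\tau\}_m$ be the henselization of $C[\tau/f^m]$ along $f$, and put
\[ C\{\tau\} = \varinjlim_m C\{\tau\}_m[1/f]. \]
Elements of $C\{\tau\}_m$ can be evaluated at $\tau = f^mx$, where $x$ has entries in any $C$-algebra henselian along $f$. For $m \gg 0$, a given element of the ideal $(\tau) \subseteq C\{\tau\}$ lies in $fC\{\tau\}_m$, and a given element of $(\tau)^2$ lies in $f^{m+1}C\{\tau\}_m$.

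\begin{lm}\label{lm:open}
The ring $C\{\tau\}$ is henselian along $(\tau)$, with quotient $C[1/f]$. Smooth morphisms of affine $C[1/f]$-schemes of finite presentation are open on $C[1/f]$-points.
\end{lm}
\begin{proof}
The ideal $(\tau)$ of $C\{\tau\}$ is also an ideal of $\varinjlim_m C\{\tau\}_m$, contained in the henselian ideal generated by $f$. Being henselian only depends on the ideal as a non-unital ring \cite[Tag 09XI]{St}, whence the first claim.

Let $Z'' \to Z$ be smooth, and let $z''$ be a point over $z$. Embed $Z$ into $\bA^d$ with ideal $\mathfrak a$, so that $z = 0$. By the first claim and \cite{El}, the tautological $C\{\tau\}/\mathfrak a$-point of $Z$ has a lift to $Z''$ extending $z''$. This lift is defined at some finite level $m$. Evaluating it gives a section on a neighborhood of $z$, which is continuous at $z$ and sends $z$ to $z''$.
\end{proof}

\subsection{Approximation}\label{sec:approx}
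Let $C \to C'$ be a ring map and $f \in C$. Denote by $\bar C, \bar C'$ the quotients by the $f$-power torsion. We assume that $C[1/f]$ is a $k$-algebra, that $C$ and $C'$ are henselian along $f$, and that $\bar C/f^n = \bar C'/f^n$ for all $n$. We topologize $C'[1/f]$ using $\bar C'$.

\begin{lm}\label{lm:approx}
Let $Y$ be a smooth algebraic space of finite presentation over $C[1/f]$. Let $Z' \to Y \otimes C'[1/f]$ be smooth with $Z'$ affine, and let $z' \in Z'(C'[1/f])$. Then every neighborhood of $z'$ contains a point whose image in $Y$ comes from $Y(C[1/f])$.
\end{lm}
\begin{proof}
By Proposition \ref{prop:chart}, the image of $z'$ lifts to a point $z$ of an affine scheme $Z$ smooth over $Y$. Likewise $(z,z')$ lifts to a point $z''$ of an affine scheme $Z''$ smooth over $Z \times_Y Z'$. The map $Z''(C'[1/f]) \to Z(C'[1/f])$ is open by Lemma \ref{lm:open}.

By \cite[Prop.~5.4.21]{GR}, the $C[1/f]$-points of the smooth affine scheme $Z$ are dense among its points over the completion of $C[1/f]$. This is also the completion of $C'[1/f]$, so they are dense in $Z(C'[1/f])$. Hence there are points of $Z''$, arbitrarily close to $z''$, whose image in $Z$ comes from $Z(C[1/f])$. Take their images in $Z'$.
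\end{proof}

\begin{cor}\label{cor:rigid}
If $Y$ as above is \'etale over $C[1/f]$, then $Y(C[1/f]) \to Y(C'[1/f])$ is bijective.
\end{cor}
\begin{proof}
For surjectivity, take $Z' = \Spec C'[1/f]$ in the lemma. For injectivity, note that two sections agree exactly on an open subset, with complement $V(\mathfrak a)$ say. If they agree over $C'[1/f]$, then $\mathfrak a$ generates the unit ideal there. By density $\mathfrak a$ meets $1 + f\bar C$, so it is the unit ideal.
\end{proof}

\subsection{Formal gluing}
The next statement is a derived variant of gluing results of Moret-Bailly \cite{MB}, Bhatt \cite{Bh} and Hall--Rydh \cite{HR3}.

\begin{prop}\label{prop:glue}
Let $\fX \in \cS$, let $B$ be a truncated animated $k$-algebra, and let $f \in \pi_0B$. Then
\[ \fX(B^\wedge) = \lim_n \fX(B\kos f^n) \qquad\text{and}\qquad \fX(B) = \fX(B[1/f]) \times_{\fX(B^\wedge[1/f])} \fX(B^\wedge). \]
\end{prop}
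\begin{proof}
By Remark \ref{rem:dev} we only need essential surjectivity. Given a point of $\lim_n \fX(B\kos f^n)$, lift its first term to a chart $U$. By smoothness the whole system lifts to $\lim_n U(B\kos f^n) = U(B^\wedge)$. This proves the first claim.

We prove the second claim with $B^\wedge$ replaced by any truncated $B$-algebra $B'$ such that $B\kos f = B'\kos f$. Both sides are \'etale sheaves on $\Spec B$ which commute with the relevant filtered colimits. Given full faithfulness, we may therefore assume that $B$ is strictly henselian local. If $f$ is a unit there is nothing to prove. Otherwise, by Nisnevich excision on $\Spec B'$, we may replace $B'$ by its henselization along $f$.

Put $C = \pi_0B$ and $C' = \pi_0B'$. We have $C/f^n = C'/f^n$. The $f$-power torsion of $C'$ comes from that of $C$, because $\fib(B \to B[1/f]) = \fib(B' \to B'[1/f])$. So we are in the setting of \S\ref{sec:approx}.

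Let $\eta \in \fX(B[1/f])$ and $\eta' \in \fX(B')$ be identified over $B'[1/f]$. Lift $\eta'$ to a chart $U$, and let $Y$ and $Y'$ be the pull-backs of $U$ along $\eta$ and $\eta'$. Since the claim holds for $U$, it suffices to find sections of $Y$ and $Y'$ which are homotopic over $B'[1/f]$. As $Y$ and $Y'$ are smooth, we may replace them by their classical truncations, and $B,B'$ by $C,C'$.

Lift the given section of $Y'$ to a section $z'$ of an affine scheme $Z'$ smooth over $Y'$. Consider a point of $Z'(C'[1/f])$ whose coordinates are congruent to those of $z'$ modulo $f\bar C'$. Together with $z' \bmod f$ it defines a point over $\bar C' \times_{\bar C'/f} C'/f$. This ring is the quotient of $C'$ by a nil ideal, so the point extends to $Z'(C')$ by smoothness. Thus the image of $Z'(C')$ is a neighborhood of $z'$, and Lemma \ref{lm:approx} produces the two sections.
\end{proof}

\section{Descent along descendable covers}\label{sec:desc}

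\begin{prop}\label{prop:desc}
Let $\fX \in \cS$ and let $R \to R'$ be $\bW$-descendable. Then $L\fX(R) \to \Tot L\fX(R^\bullet)$ is an equivalence.
\end{prop}

Put $A = \Lambda(R)$ and $A^\bullet = \Lambda(R^\bullet)$, and fix $\xi \in \Tot\fX(A^\bullet)$. For an animated $A$-algebra $B$, put $B^\bullet = B \otimes_A A^\bullet$, and let $E(B)$ be the fiber of $\fX(B) \to \Tot\fX(B^\bullet)$ over the image of $\xi$. We must show that $E(A)$ is contractible.

The proof strategy is: 1) show that $E$ is insensitive to nilpotent thickenings; 2) use Theorem \ref{thm:mathew} to treat those $B$ which lie over a single stratum of $\fX$; 3) glue the strata by Proposition \ref{prop:glue}.

\subsection{Thickenings}
Call an augmented cosimplicial animated ring $B \to B^\bullet$ \emph{nilpotent} if the tower $\fib(B \to \Tot_nB^\bullet)$ is pro-zero in $D(B)$. Exact functors commute with $\Tot_n$, so this property is preserved by base change, by derived completion and by localization. Hence $A \to A^\bullet$ is nilpotent, and so are all $B \to B^\bullet$ above.

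If $B \to B^\bullet$ is nilpotent, then
\begin{equation}\label{eq:tot}
M = \Tot(M \otimes_B B^\bullet) \quad\text{for all } M \in D(B).
\end{equation}
Taking for $M$ the residue fields, we see that $\Spec \pi_0B^0 \to \Spec \pi_0B$ is surjective. It follows that $T(B) = \Tot T(B^\bullet)$ for every affine or quasi-affine $T$.

\begin{lm}\label{lm:thick}
For an animated $A$-algebra $B$ and a nilpotent ideal $J \subseteq \pi_0B$, the map $E(B) \to E(\pi_0B/J)$ is an equivalence.
\end{lm}
\begin{proof}
By nilcompleteness, $E(B) = \lim_n E(\tau_{\leq n}B)$. So it suffices to treat a square-zero extension $B_1 = B \times_{B \oplus M[1]} B$ with $M$ connective. By infinitesimal cohesiveness, $E(B_1) = E(B) \times_{E(B \oplus M[1])} E(B)$. Both maps in this fiber product are sections of the projection $E(B \oplus M[1]) \to E(B)$. The fiber of this projection over $\eta$ is a fiber of
\[ \Map(\eta^*L_\fX, M[1]) \to \Tot\Map(\eta^*L_\fX, M[1] \otimes_B B^\bullet), \]
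which is contractible by \eqref{eq:tot}.
\end{proof}

\subsection{A single stratum}
By \cite[Prop.~8.2]{HR2} there are closed substacks $\varnothing = Z_0 \subseteq Z_1 \subseteq \dots \subseteq Z_r$ with $|Z_r| = |\fX|$, such that each stratum $Z_j \smallsetminus Z_{j-1}$ has the form $[T_j/\mathrm{GL}_{n_j}]$ with $T_j$ quasi-affine. In particular, the strata have affine diagonal.

\begin{lm}\label{lm:unique}
Let $B \to B^\bullet$ be any nilpotent augmented cosimplicial animated $k$-algebra. Suppose $\zeta \in \Tot\fX(B^\bullet)$ lands set-theoretically in one stratum. Then the fiber of $\fX(B) \to \Tot\fX(B^\bullet)$ over $\zeta$ is empty or contractible.
\end{lm}
\begin{proof}
Let $\eta,\eta'$ lie in the fiber. By surjectivity on spectra, both land set-theoretically in the stratum. So the derived algebraic space $\Isom(\eta,\eta')$ has affine reduction, and hence is affine. The space of paths from $\eta$ to $\eta'$ in the fiber is a fiber of $\Isom(\eta,\eta')(B) \to \Tot\Isom(\eta,\eta')(B^\bullet)$, and this map is an equivalence.
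\end{proof}

Let $\mathcal F$ be a coherent sheaf on $\fX$. By Theorem \ref{thm:mathew}, its derived pull-back along $\xi$ is $M_{\mathcal F} \otimes_A A^\bullet$ for some $M_{\mathcal F} \in \APerf(A)$. This complex is connective, by Nakayama's lemma and surjectivity on spectra.

Write $\Spec A^\bullet \times_\fX Z_j = \Spec K_j^\bullet$ for the derived fiber product, and let $K_j = \Tot K_j^\bullet$. This is an animated $A$-algebra whose underlying module is $M_{\cO_{Z_j}}$, so $K_j \otimes_A A^\bullet = K_j^\bullet$. The module $\pi_0K_j$ is finitely presented, and $A \to \pi_0K_j$ is surjective, again by Nakayama's lemma. So $\pi_0K_j = A/I_j$ for a finitely generated ideal $I_j$. The ideal $I_0$ is the unit ideal, and $I_r$ is nilpotent.

\begin{lm}\label{lm:stratum}
Suppose that $I_j\pi_0B$ is nilpotent and $I_{j-1}\pi_0B = \pi_0B$. Then $E(B)$ is contractible.
\end{lm}
\begin{proof}
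Put $\bar B = B \otimes_A K_j$. By Lemma \ref{lm:thick}, $E(B) = E(\bar B)$. By Lemma \ref{lm:unique} it suffices to show that $E$ is non-empty Zariski-locally on $\Spec \pi_0\bar B$.

Over $\bar B$, the datum $\xi$ factors through $Z_j$, and hence through $[T_j/\mathrm{GL}_{n_j}]$. Let $\cV$ be the tautological vector bundle on this stratum, and let $\cV^\bullet$ be its pull-back to $\bar B^\bullet$. Extend $\cV$ to a coherent sheaf $\mathcal F$ on $Z_j$, and regard $\mathcal F$ as a sheaf on $\fX$. By base change, $\cV^\bullet = M_{\mathcal F} \otimes_A B^\bullet$. By \eqref{eq:tot}, the $\bar B$-module $N = \Tot\cV^\bullet$ has underlying $B$-module $M_{\mathcal F} \otimes_A B$. Hence $N$ is connective, $\pi_0N$ is finitely generated, and
\[ N \otimes_{\bar B} \bar B^0 = N \otimes_B B^0 = \cV^0. \]
So all fibers of $\pi_0N$ have dimension $n_j$, and $\pi_0N$ is Zariski-locally generated by $n_j$ elements.

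Such elements are sections of the descent datum $\cV^\bullet$. They generate $\cV^0$, so they trivialize the datum. Thus $\xi$ lifts locally to $\Tot T_j(\bar B^\bullet) = T_j(\bar B)$, and this gives a point of $E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:desc}}
Let $B$ range over the iterated derived quotients $A\kos g_1 \kos \cdots \kos g_s$. Then $B$ and all $B^n$ are truncated. We show by induction on $j$ that $E(B)$ is contractible whenever $I_j$ is nilpotent in $\pi_0B$. For $j=0$ we have $B = 0$, and the case $j=r$, $B=A$ is the proposition.

Write $I_{j-1} = (f_1,\dots,f_m)$. By descending induction on $l$, we show that $E(B)$ is contractible whenever $I_j + (f_1,\dots,f_l)$ is nilpotent in $\pi_0B$. For $l=m$ this is the hypothesis for $j-1$. Let $l<m$ and $f = f_{l+1}$. Proposition \ref{prop:glue}, applied to $B$ and to each $B^n$, gives
\[ E(B) = E(B[1/f]) \times_{E'} \lim_n E(B\kos f^n), \]
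where $E'$ is the fiber of $\fX(B^\wedge[1/f]) \to \Tot\fX((B^\bullet)^\wedge[1/f])$ over the image of $\xi$.

Each $E(B\kos f^n)$ is contractible by induction, and $E(B[1/f])$ is contractible by Lemma \ref{lm:stratum}. In particular $E'$ is non-empty, so it is contractible by Lemma \ref{lm:unique}. Hence $E(B)$ is contractible. \qed

\section{Effectivity and filtered colimits}\label{sec:colim}

Fix $\fX \in \cS$, an arc-cover $R \to R'$, and $\xi \in \Tot L\fX(R^\bullet)$. For a perfect $R$-algebra $S$, put $S^\bullet = S \otimes_R R^\bullet$. Call $S$ \emph{good} if the image of $\xi$ in $\Tot L\fX(S^\bullet)$ comes from $L\fX(S)$.

\begin{prop}\label{prop:colim}
If a filtered colimit $S = \varinjlim_i S_i$ of perfect $R$-algebras is good, then some $S_i$ is good.
\end{prop}

The idea is that for large $i$ the descent isomorphism is close to the identity in the groupoid of a chart. There the descent problem is additive to first order, and \eqref{eq:cech} applies.

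\subsection{Small arrows}
Let $\pi \colon U \to \fX$ be a chart such that $\Omega_{U/\fX}$ is free of rank $d$. Let $\cU = \Spec P$ be a flat $\cO_k$-model of $U$ of finite type. Consider the groupoid $G = U \times_\fX U$, with source $s$ and unit $e$.

There are an affine scheme $N$ \'etale over $G$, a lift $\varepsilon \colon U \to N$ of $e$, and a map $\tau \colon N \to \bA^d$ vanishing on $\varepsilon(U)$, such that $(s,\tau) \colon N \to U \times \bA^d$ is \'etale. Indeed, lift $e$ to a map $\varepsilon$ into a chart $N_1$ of $G$. After replacing $N_1$ by a vector bundle over it, $\varepsilon^*\Omega_{N_1/G}$ is free. The conormal module of the closed immersion $\varepsilon$ is isomorphic to $\Omega_{U/\fX} \oplus \varepsilon^*\Omega_{N_1/G}$. Lift bases of the two summands to tuples of functions $\tau$ and $\rho$ vanishing on $\varepsilon(U)$. Then a small principal open neighborhood $N$ of $\varepsilon(U)$ in $V(\rho)$ works.

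\begin{lm}\label{lm:small}
For some $m$ the following exist, functorially in the $\varpi$-torsion-free $\cO_k$-algebra $C$ henselian along $\varpi$. For $u \in \cU(C)$ and $x,y \in C^d$, there are a point $n(u,x) \in N(C[1/\varpi])$ over $(u,\varpi^mx) \in U \times \bA^d$ and a vector $\mu_u(x,y) \in C^d$, such that:
\begin{itemize}
\item[(a)] The image of $n(u,x)$ in $G$ is an arrow $g(u,x) \colon \pi(u) \to \pi(u*x)$ with $u*x \in \cU(C)$.
\item[(b)] $g(u*x,y) \circ g(u,x) = g(u,\mu_u(x,y))$ and $\mu_u(\mu_u(x,y),z) = \mu_u(x,\mu_{u*x}(y,z))$.
\item[(c)] $\mu_u(x,y) = x + y + \varpi Q(u,x,y)$, where $Q$ has entries in the henselization of $P[x,y]$ along $\varpi$.
\item[(d)] The points $n(u,x)$ form a neighborhood of $\varepsilon(u)$ among the points of $N(C[1/\varpi])$ with source $u$.
\end{itemize}
\end{lm}
\begin{proof}
Let $P^h$ be the henselization of $P$ along $\varpi$. We use the rings $P^h\{\tau\}$ of \S\ref{sec:conv} in one, two and three tuples of variables. They are henselian along the variables by Lemma \ref{lm:open}, and sections of \'etale sheaves lift uniquely along henselian pairs \cite{Ga}.

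Hence $\varepsilon$ extends uniquely to a point $n(u,\tau) \in N(P^h\{\tau\})$ over the tautological point $(u,\tau)$. Its target $u*\tau$ is congruent to $u$ modulo $(\tau)$. So it is integral at all large levels $m$, and $n(u*\tau,\tau')$ makes sense over $P^h\{\tau,\tau'\}$.

The composite of the two corresponding arrows is the identity modulo $(\tau,\tau')$. So it lifts uniquely to a point of $N$ extending $\varepsilon$. By uniqueness, this point is $n(u,\mu(\tau,\tau'))$, where $\mu$ is its $\tau$-coordinate. Uniqueness also gives $\mu(\tau,0) = \tau$ and $\mu(0,\tau') = \tau'$ and, over $P^h\{\tau,\tau',\tau''\}$, the associativity of $\mu$. In particular, $\mu - \tau - \tau' \in (\tau,\tau')^2$.

All these data and identities are defined at a finite level $m$. Substituting $\tau = \varpi^mx$ and $\tau' = \varpi^my$, and dividing $\mu$ by $\varpi^m$, we get (a), (b) and (c) for $m \gg 0$.

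For (d), let $z$ have source $u$ and be close to $\varepsilon(u)$. Then $\tau(z) = \varpi^mx$ with $x$ small, and $n(u,x)$ is also close to $\varepsilon(u)$. The diagonal of the \'etale map $(s,\tau)$ is cut out by an idempotent. Its value at $(z,n(u,x))$ lies in $\varpi C$, hence vanishes. So $z = n(u,x)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:colim}}
Put $C^n = \varinjlim_i \bW(S_i^n)$ and $\widehat C^n = \bW(S^n)$. Then $C^n \to \widehat C^n$ is as in \S\ref{sec:approx}, with $f = \varpi$. Subscripts $0,1,2$ and $01,12,02$ denote pull-backs along the corresponding coface maps.

By assumption, $\xi$ descends to a point of $\fX(\Lambda(S))$. Lift it to a point $w$ of a chart $U$. After replacing $U$ by a vector bundle over it, $\Omega_{U/\fX}$ is free. Choose the model $\cU$ so that $w \in \cU(\bW(S))$.

\smallskip
\emph{Step 1: the datum is small at a finite level.} Let $Y$ be the pull-back of $U$ along the point $\xi^0 \in \fX(C^0[1/\varpi])$ underlying $\xi$. Over $\widehat C^0[1/\varpi]$ it becomes the fiber $s^{-1}(w)$ of $G$. Apply Lemma \ref{lm:approx} to the corresponding fiber of $N$ and its point $\varepsilon(w)$. By (d), we get $u \in U(C^0[1/\varpi])$ and an isomorphism $\xi^0 \cong \pi(u)$, which over $\widehat C^0$ become $w*a$ and $g(w,a)$ for some $a \in (\widehat C^0)^d$. Since $C^n = C^n[1/\varpi] \times_{\widehat C^n[1/\varpi]} \widehat C^n$, we have $u \in \cU(C^0)$.

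The descent isomorphism is now an arrow $\delta \colon \pi(u_0) \to \pi(u_1)$ in $G(C^1[1/\varpi])$. Over $\widehat C^1$ it satisfies $\delta \circ g(w,a_0) = g(w,a_1)$. By (c) and completeness, the equation $\mu_w(a_0,x) = a_1$ has a unique solution $x \in (\widehat C^1)^d$. By (b) and the same uniqueness over $\widehat C^2$, we get
\begin{equation}\label{eq:small}
\delta = g(u_0,x), \qquad x_{02} = \mu_{u_0}(x_{01},x_{12})
\end{equation}
over $\widehat C^1$ and $\widehat C^2$ respectively.

We descend these statements to $C^\bullet$ by Corollary \ref{cor:rigid}, applied to pull-backs of the \'etale maps $N \to G$ and $N \to U \times \bA^d$. The lift $n(u_0,x)$ of $\delta$ comes from a lift over $C^1[1/\varpi]$. Its $\tau$-coordinate gives a preimage $x \in (C^1)^d$ of our vector, and by injectivity the lift equals $n(u_0,x)$ for this $x$. Next, $n(u_0,x_{02})$ and $n(u_0,\mu_{u_0}(x_{01},x_{12}))$ both lift $\delta_{02} = \delta_{12} \circ \delta_{01}$. They agree over $\widehat C^2$, hence over $C^2$. Thus \eqref{eq:small} holds over $C^\bullet$.

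All stacks involved are of finite type. So $u$, $x$ and the isomorphism $\xi^0 \cong \pi(u)$ are defined over $\bW(S_i^\bullet)$ for some $i$, and \eqref{eq:small} holds there.

\smallskip
\emph{Step 2: small data are effective.} For $y \in \bW(S_i^0)^d$, put
\[ \Phi(y) = \mu_{u_0}(x,y_1) - y_0 \in \bW(S_i^1)^d. \]
Suppose that $\Phi = \Phi(y)$ is divisible by $\varpi^j$, with $j \geq 0$. By \eqref{eq:small}, (b) and (c),
\[ \Phi_{02} = \mu_{u_0}\big(x_{01},\mu_{u_1}(x_{12},y_2)\big) - y_0 = \mu_{u_0}(x_{01}, y_1 + \Phi_{12}) - y_0 \equiv \Phi_{01} + \Phi_{12} \pmod{\varpi^{j+1}}. \]
So $\varpi^{-j}\Phi$ is a $1$-cocycle modulo $\varpi$. By \eqref{eq:cech} for $S_i \to S_i^0$, it is congruent to $z_0 - z_1$ for some $z \in \bW(S_i^0)^d$. By (c), $\Phi(y + \varpi^jz)$ is divisible by $\varpi^{j+1}$.

Starting from $y=0$ and passing to the limit, we find $y$ with $\Phi(y) = 0$. By (b) this implies $u_1*y_1 = u_0*y_0$ and $g(u_1,y_1) \circ \delta = g(u_0,y_0)$. The first identity shows that $u*y$ descends to $\cU(\bW(S_i))$. The second shows that $g(u,y)$ is an isomorphism of descent data between $\xi$ and $\pi(u*y)$. So $S_i$ is good. \qed

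\section{Arc-descent for the loop functor}

\begin{thm}\label{thm:main}
Let $\fX$ be a $k$-scheme, or a quasi-separated algebraic stack over $k$ with affine stabilizers. Then $L\fX$ is an arc-stack on $\Perf_\kappa$.
\end{thm}

\subsection{Stacks of finite type}
Let $\fX \in \cS$. By Remark \ref{rem:dev} we may assume full faithfulness for all arc-covers. Fix $R \to R'$ and $\xi$ as in \S\ref{sec:colim}. We must show that $R$ is good. Call a perfect $R$-algebra \emph{bad} if it is not good.

\begin{lm}\label{lm:local}
If $S \to T$ is $\bW$-descendable and $T$ is good, then $S$ is good.
\end{lm}
\begin{proof}
For a perfect $R$-algebra $S$, let $E(S)$ be the fiber of $L\fX(S) \to \Tot L\fX(S^\bullet)$ over $\xi$. It is empty or contractible. Apply Proposition \ref{prop:desc} to $S \to T$ and, using Lemma \ref{lm:Wdesc}(i), to its base changes to the $S^n$. This shows that $E(S)$ is the totalization of the spaces $E(T \otimes_S \dots \otimes_S T)$, all of which are contractible.
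\end{proof}

Suppose that $R$ is bad. Let $S$ be any bad $R$-algebra and let $a,b \in S$. The map
\[ S \to \big(S[x]/(ax-b)\big)_{\rm perf} \times \big(S[y]/(by-a)\big)_{\rm perf} \]
is a base change of the analogous map for the perfection of $\kappa[a,b]$. The latter is an arc-cover, because in a valuation ring one of any two elements divides the other. By Lemmas \ref{lm:Wdesc} and \ref{lm:local}, one of the two factors is bad.

Filtered colimits of bad algebras are bad by Proposition \ref{prop:colim}. By transfinite iteration we obtain a bad algebra $V$ in which one of any two elements divides the other. It is reduced and non-zero, so it is a valuation ring.

Now we follow \cite{BM}. Consider the intervals $[\fp,\fq]$ in the totally ordered set $\Spec V$ for which $(V/\fp)_\fq$ is bad. The intersection of a chain of intervals corresponds to the colimit of these rings. So by Proposition \ref{prop:colim} and Zorn's lemma there is a minimal such interval, and we replace $V$ by the corresponding ring.

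Suppose $V$ has a non-zero, non-maximal prime $\fp$. Then $V_\fp$ and $V/\fp$ are good by minimality, so $V$ is good by Lemmas \ref{lm:Wdesc}(iii) and \ref{lm:local}. Hence $V$ has rank $\leq 1$. But then the arc-cover $V \to V \otimes_R R'$ is $\bW$-descendable by Lemma \ref{lm:Wdesc}(ii), and $V$ is good by Proposition \ref{prop:desc}. This contradiction proves Theorem \ref{thm:main} for $\fX \in \cS$.

\subsection{The general case}
The descent condition for groupoid-valued functors involves only a finite limit. So it is preserved by limits and by filtered colimits of functors. Passing to quasi-compact opens, we may thus assume that $\fX$ is quasi-compact.

Let $\fX$ be a qcqs stack with affine stabilizers. By \cite{Ry}, $\fX = \lim_\lambda \fX_\lambda$ with affine transition maps and with $\fX_\lambda$ of finite presentation over $k$. By \cite[Thm.~2.8]{HR1}, $\fX_\lambda$ has affine stabilizers for large $\lambda$. So $L\fX = \lim_\lambda L\fX_\lambda$ is an arc-stack.

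Finally, let $\fX$ be a quasi-compact scheme, with a finite affine open cover $(U_i)$. Gluing the $U_i$ along larger and larger compatible quasi-compact opens of the $U_i \cap U_j$ writes the functor of points of $\fX$ as a filtered colimit of qcqs schemes. This is an observation of Gabber, see \cite[Rem.~4.6]{Bh}. The proof of Theorem \ref{thm:main} is complete. \qed

\begin{cor}\label{cor:torsors}
Let $R \in \Perf_\kappa$, and let $H$ be a flat group algebraic space of finite presentation over $\Lambda(R)$ with affine fibers. Then $S \mapsto \{H\text{-torsors on } \Spec\Lambda(S)\}$ is an arc-stack on perfect $R$-algebras.
\end{cor}
\begin{proof}
Theorem \ref{thm:main} applies to $BH$ and to $\Spec\Lambda(R)$, regarded as stacks over $k$. Take the fiber of $L(BH) \to L(\Spec\Lambda(R))$ over the tautological $R$-point.
\end{proof}

\section{Examples}

In this section $\kappa$ is finite. Let $V \in \Perf_\kappa$ be a valuation ring of rank one, with additive valuation $v$. For $r>0$ we have the Gauss valuation
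\[ v_r\Big(\sum_n [c_n]\varpi^n\Big) = \inf_n\,\big(n + r\,v(c_n)\big) \]
on $\bW(V)$, which extends to $\Frac\bW(V)$; see \cite[Ch.~1]{FF}.

\subsection{The Tate curve}
Let $E/k$ be the Tate curve with parameter $\varpi$ \cite[Ch.~V]{Si}. Its $x$-coordinate is given by
\[ X(u) = \sum_{n \in \bZ}\frac{\varpi^nu}{(1-\varpi^nu)^2} - 2\sum_{n \geq 1}\frac{n\varpi^n}{1-\varpi^n}. \]
For a field $F \in \Perf_\kappa$ we have $E(\Lambda(F)) = \Lambda(F)^\times/\varpi^\bZ = \bW(F)^\times$. Let $\rho \colon E(\Lambda(F)) \to F^\times$ be reduction modulo $\varpi$. This is the reduction map to the smooth locus $\bG_m$ of the special fiber of the Weierstrass model.

\begin{lm}\label{lm:wind}
Let $V \in \Perf_\kappa$ be the valuation ring of a complete algebraically closed field $K$, of rank one. If $h \in E(\Frac\bW(V)) \subseteq E(\Lambda(K))$, then $\rho(h) \in V^\times$.
\end{lm}
\begin{proof}
Suppose not. Replacing $h$ by $-h$ if necessary, $c = \rho(h)$ has valuation $a>0$. Write $x(h)$ as a quotient of two elements of $\bW(V)$, and put $\phi(r) = v_r(x(h))$. For a non-zero element of $\bW(V)$, the function $r \mapsto v_r$ is concave and non-decreasing. Hence the slopes of $\phi$ converge as $r \to \infty$. Moreover $x(h) \equiv c/(1-c)^2 \bmod \varpi$, so $\phi(r) = ar$ for small $r$.

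Let $Y = \Spa\bW(V) \smallsetminus \{\varpi[c] = 0\}$. It is an increasing union of affinoids whose rings are principal ideal domains \cite[Th.~2.5.1]{FF}. As $E$ is proper, $h$ extends to a map $Y \to E^{\rm an} = \bG_m^{\rm an}/\varpi^\bZ$.

Let $Y_\infty$ be the base change of $Y$ to the completion of $k(\varpi^{1/p^\infty})$. It is perfectoid, and its tilt is the perfected punctured open unit disc over $K$ \cite[Prop.~II.1.1]{FS}. So its Berkovich space is a tree, and $h$ lifts to a unit $u$ on $Y_\infty$. Extend the $v_r$ to $Y_\infty$ by the same formula. The functions $r \mapsto v_r(u^{\pm1})$ are both concave, so $v_r(u) = a'r + b$ for constants $a'$ and $b$.

By the formula for $X(u)$, $\phi(r)$ is the distance from $a'r+b$ to $\bZ$ whenever $a'r+b \notin \frac12\bZ$. Otherwise $\phi(r)$ lies outside the interval $(0,\frac12)$. Since $\phi(r) = ar$ for small $r$, we get $a' \neq 0$. Then the slopes of $\phi$ alternate between $a'$ and $-a'$ indefinitely, a contradiction.
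\end{proof}

\begin{prop}\label{prop:tate}
The functor $L(BE)$ is not a Zariski stack.
\end{prop}
\begin{proof}
Let $R$ be the perfection of the coordinate ring of a smooth connected affine curve which carries a non-torsion line bundle $\mathcal L$, over an algebraically closed extension of $\kappa$. For instance, take an elliptic curve minus a point, over a field which is not algebraic over $\kappa$. As perfection inverts $p$ in the Picard group, $\mathcal L$ is non-torsion on $\Spec R$.

Cover $\Spec R$ by two non-empty affine opens $\Spec R_1$ and $\Spec R_2$ trivializing $\mathcal L$, with transition function $\gamma \in R_{12}^\times$. By smoothness, $\gamma$ lifts to a $\bW(R_{12})$-point of the Weierstrass model. This gives $g \in E(\Lambda(R_{12}))$ with $\rho(g) = \gamma$, where $\rho$ is formed for the field $F = \Frac R$. Glue the trivial $E$-torsors on $\Lambda(R_1)$ and $\Lambda(R_2)$ by $g$.

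Suppose this datum comes from a torsor on $\Spec\Lambda(R)$. Over the field $\Frac\Lambda(R)$, this torsor is killed by some $n \geq 1$. Hence $ng = h_1 - h_2$ with $h_j \in E(\Frac\Lambda(R_j))$. Applying Lemma \ref{lm:wind} at each closed point of $\Spec R_j$ gives $\rho(h_j) \in R_j^\times$. So $\gamma^n \in R_1^\times R_2^\times$, and $\mathcal L^n$ is trivial on $\Spec R$. This is a contradiction.
\end{proof}

\subsection{An algebraic space which is not quasi-separated}
The next example is modeled on the infinite dihedral cover of $\mathbb P^1$ given by Tate uniformization. Consider the involutions $\sigma_1(z) = \varpi/z$ and $\sigma_2(z) = 1 + \varpi/(z-1)$ of $\mathbb P^1_k$, with quotient maps
\[ \pi_1(z) = z + \frac{\varpi}{z}, \qquad \pi_2(z) = z + \frac{\varpi}{z-1}. \]
The product $\sigma_1\sigma_2$ is given by a matrix with trace $2\varpi-1$ and determinant $\varpi^2$, whose eigenvalues have different absolute values. So all non-trivial powers of $\sigma_1\sigma_2$ have the same fixed points, namely the roots of $z^2-z+\varpi$.

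Let $C \subseteq \bA^1_k$ be the locus where
\[ z(z-1)(z^2-\varpi)\big((z-1)^2-\varpi\big)(z^2-z+\varpi) \]
is invertible. The maps $\pi_j \colon C \to U_j := \bA^1_k$ are \'etale. They define a bipartite graph with vertices $U = U_1 \sqcup U_2$ and edges $C$. On geometric points this graph has no cycles, since a cycle would give a point of $C$ fixed by a non-trivial power of $\sigma_1\sigma_2$. Hence the scheme of paths without backtracking is an \'etale equivalence relation on $U$. The quotient $X$ is a smooth quasi-compact algebraic space of dimension one.

\begin{prop}\label{prop:nonqs}
The functor $LX$ is not a Zariski sheaf.
\end{prop}
\begin{proof}
Let $R$ be the perfection of $\kappa[t]$, and put $R_1 = R[\frac{1}{t-1}]$, $R_2 = R[\frac1t]$ and $R_{12} = R[\frac{1}{t(t-1)}]$. We first construct $z \in \bW(R_{12})$ with $z \equiv t \bmod \varpi$, such that $x_j := \pi_j(z)$ lies in $\bW(R_j)$ for $j=1,2$.

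The element $z = [t]$ satisfies these conditions modulo $\varpi$. Suppose they hold up to errors $\varpi^n[e_j]$ modulo $\varpi^{n+1}$, where $n \geq 1$. Adding $\varpi^n[e]$ to $z$ adds $e$ to both $e_j$. Since $R_{12} = R_1 + R_2$, we can choose $e$ with $e_j + e \in R_j$ for both $j$. Passing to the limit gives $z$.

As $z \in C(\Lambda(R_{12}))$, the points $x_j \in U_j(\Lambda(R_j))$ define points of $LX(R_j)$ which agree on $R_{12}$.

Put $F_j = \Frac\Lambda(R_j)$. The polynomial $T^2 - x_1T + \varpi$, whose roots are $z$ and $\sigma_1(z)$, is irreducible over $F_1$. Indeed, consider the valuation $v_{\sqrt2}$ attached to the order of vanishing at $t=0$. It satisfies $v_{\sqrt2}(x_1) \geq 1$, so a root would have valuation $\frac12$, which is not in the value group $\bZ + \sqrt2\,\bZ[1/p]$. The same argument at $t=1$ applies to $z-1$ over $F_2$.

Let $\Omega$ be an algebraic closure of $\Frac\Lambda(R_{12})$. We obtain $\gamma_j \in \Aut(\Omega/F_j)$ with $\gamma_j(z) = \sigma_j(z)$. Then $(\gamma_1\gamma_2)^m(z) = (\sigma_2\sigma_1)^m(z)$ for all $m$, and these elements are pairwise distinct. So $z$ is transcendental over $F = \Frac\Lambda(R) \subseteq F_1 \cap F_2$.

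Suppose the two points came from $x \in LX(R)$. Then $x_1$ would be an $\Omega$-point of the \'etale $F$-scheme $U \times_{X,x} \Spec F$. So $x_1$, and with it $z$, would be algebraic over $F$. This is a contradiction.
\end{proof}

\end{document}
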